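\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathscr{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Oblique problems under a sharp monotonicity condition]{Oblique boundary value problems for augmented Hessian equations under a sharp monotonicity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Trudinger solved semilinear oblique boundary value problems for concave augmented Hessian equations when the boundary condition is monotone in the solution at a sufficiently large rate. We replace this largeness by an explicit condition. For the normal derivative it reads $\varphi_z+2\kappa_1>0$, where $\kappa_1$ is the least boundary curvature, and we show that it is sharp. Classical solvability follows for all concave operators on the G\aa rding cones and for all orthogonally invariant, semialgebraic, concave operators on any cone. In particular the Neumann problem for the $p$-Monge-Amp\`ere equations is solvable in every uniformly convex domain. The main estimate holds for every orthogonally invariant operator and bounds the second derivatives by a power of the logarithm of the ellipticity ratio. It gives $C^{1,\alpha}$ solutions, for all $\alpha<1$, with no further structure condition, also for degenerate equations.
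\end{abstract}

\maketitle

\section{Introduction}

We study augmented Hessian equations
\begin{equation}\label{eq}
\mathcal F[u]:=F[D^2u-A(\cdot,u)]=B(\cdot,u),\quad\text{in }\Omega,
\end{equation}
subject to semilinear oblique boundary conditions
\begin{equation}\label{bc}
D_\beta u=\varphi(\cdot,u),\quad\text{on }\partial\Omega.
\end{equation}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with unit inner normal $\nu$, and $\Omega$ and all the data are of class $C^\infty$. The function $A(x,z)$ takes values in the space $\mathbb S^n$ of symmetric matrices, and both $A$ and $B$ are non-decreasing in $z$. We normalise $\beta=\nu+\beta'$, with $\beta'$ tangential. For $a,r\in\mathbb S^n$ we write $a\cdot r=\tr(ar)$, and $|r|$ is the operator norm.

The function $F$ is defined on an open convex cone $\Gamma\subset\{\tr r>0\}$ containing the positive definite matrices. It satisfies the following conditions, taken from \cite{JT1}.
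\begin{itemize}
\item[F1.] $F_r>0$ in $\Gamma$.
\item[F2.] $F$ is concave.
\item[F3.] $F(\Gamma)=(a_0,\infty)$ with $a_0\ge-\infty$, and $F$ tends to $a_0$ at each point of $\partial\Gamma$.
\item[F4.] $F(tr)\to\infty$ as $t\to\infty$, for each $r\in\Gamma$.
\end{itemize}
We call $\mathcal F$ orthogonally invariant if $\Gamma$ and $F$ are invariant under $r\mapsto QrQ^T$ for orthogonal $Q$. A function $u$ is admissible if $D^2u-A(\cdot,u)\in\Gamma$ in $\bar\Omega$. With $d$ the distance to $\partial\Omega$, the domain is uniformly $\Gamma$-convex if $-D^2d+\mu\,\nu\otimes\nu\in\Gamma$ on $\partial\Omega$ for some $\mu>0$. The least principal curvature of $\partial\Omega$ is $\kappa_1$, and $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$ is the $k$-th G\aa rding cone.

For general $F$, Jiang and Trudinger \cite[Theorem 4.2]{JT2} proved that \eqref{eq}-\eqref{bc} is classically solvable in uniformly $\Gamma$-convex domains when $\varphi=\gamma z+\varphi_0$ and $\gamma\ge K$, for a large constant $K=K(F,\Omega,\beta)$. Results without largeness are known for particular operators or domains. The Neumann problem for the Monge-Amp\`ere equation was solved by Lions, Trudinger and Urbas \cite{LTU}, and Urbas \cite{U} treated fields $\beta$ close to $\nu$ in $C^1$. Trudinger \cite{T87} treated Hessian equations in balls. Uniformly convex domains were handled by Ma and Qiu \cite{MQ} and Qiu and Xia \cite{QX} for $k$-Hessian equations, and by Chen and Zhang \cite{CZ} for Hessian quotients. Lyu \cite{Lyu} recently weakened the regularity required of the data for $k$-Hessian equations, and gave counterexamples in non-convex domains.

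Deng \cite{D1} considered $\sigma_k$ of the sums of $p$ eigenvalues, for a restricted range of $k$. That range omits the $p$-Monge-Amp\`ere operator
\begin{equation}\label{pMA}
F(r)=\prod_{i_1<\dots<i_p}(\lambda_{i_1}+\dots+\lambda_{i_p})^{1/\binom np},\qquad 2\le p\le n-1,
\end{equation}
which he treated in \cite{D2} for $p=n-1$, under a further restriction on the boundary curvatures. Hu and Jiang \cite{HJ} consider uniformly elliptic variants of that case. Guan and Xiang \cite{GX} study general operators on manifolds, with additional restrictions for the boundary second derivative estimate.

In this paper the largeness condition of \cite{JT2} is replaced by
\begin{equation}\label{thr}
\varphi_z+2\kappa_1>K_0\,\delta(1+\delta)\quad\text{on }\partial\Omega\times\R,\qquad \delta:=|\beta'|_{1;\partial\Omega},
\end{equation}
where $K_0$ depends only on $\Omega$ and $\Gamma$. When $\beta=\nu$ this is $\varphi_z+2\kappa_1>0$. That condition comes from the tangential argument of \cite{LTU} and appears explicitly in \cite{D1}. It is automatic in convex domains if $\varphi_z>0$. Under \eqref{thr}, with $\varphi_z$ bounded below by a positive constant, we prove classical solvability in each of the following cases, where $\Gamma^*=\{a:a\cdot r\ge0\text{ for all }r\in\Gamma\}$.
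\begin{itemize}
\item[(R)] If $a\in\Gamma^*$ is singular, $r\in\bar\Gamma$ and $a\cdot r=0$, then $ar=0$.
\item[(E)] $\mathcal F$ is orthogonally invariant and, for all $\theta>0$ and $a_0<b_1<b_2$, there is a constant $C$ such that
\[
\log\frac{\tr F_r(r)}{\lambda_{\min}(F_r(r))}\le C(1+|r|)^\theta\quad\text{whenever }b_1\le F(r)\le b_2 .
\]
\end{itemize}
Condition (R) involves only the cone and holds for every $\Gamma_k$. Condition (E) holds for every orthogonally invariant semialgebraic $F$, in particular for \eqref{pMA}, whose cone fails (R). For an arbitrary orthogonally invariant operator we obtain a solution whose gradient is Lipschitz up to a power of a logarithm. We have not been able to remove this logarithm when both (R) and (E) fail.

The difficulty is the pure oblique derivative $u_{\beta\beta}$. When (R) fails, the linearized operator may degenerate in the normal direction while the Hessian has large eigenvalues of both signs, and the usual barriers do not control $g=D_\beta u-\varphi(\cdot,u)$. We use a barrier built from a mollification of the solution. It turns a bound for $g/d$ at distance $s$ from the boundary into a bound at distance $s^{3/2}$, at the cost of a fixed factor. If $\Lambda$ is the ellipticity ratio, about $\log\log\Lambda$ steps reach a scale at which ordinary ellipticity suffices.

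The paper is arranged as follows. Section \ref{S2} contains the barriers, the new one being that of Lemma \ref{Psi}. In Section \ref{S3} we reduce the second derivative estimate to $u_{\beta\beta}$, estimate $u_{\beta\beta}$, and combine the two in Theorem \ref{C2}. In Section \ref{S4} we prove solution and gradient estimates and then our main results, Theorems \ref{main} and \ref{deg}. In Section \ref{S5} we show that, for $\beta=\nu$, the factor $2$ in \eqref{thr} cannot be lowered and that equality cannot be allowed in the degenerate case.

\section{Barrier constructions}\label{S2}

In this section and the next, $F$ satisfies F1-F4, $\Omega$ is uniformly $\Gamma$-convex, and $u\in C^\infty(\bar\Omega)$ is an admissible solution of \eqref{eq}-\eqref{bc}. We put $W=D^2u-A(\cdot,u)$, $\{F^{ij}\}=F_r(W)$ and
\[
L=F^{ij}D_{ij},\quad \T=F^{ii},\quad \E=F^{ij}u_{ik}u_{jk},\quad F^{\nu\nu}=F^{ij}\nu_i\nu_j,
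\]
\[
M=1+\sup_\Omega|D^2u|,\qquad M_\beta=\sup_{\partial\Omega}|u_{\beta\beta}|.
\]
By F2,
\begin{equation}\label{conc}
F(r)\le F(W)+F_r(W)\cdot(r-W),\quad r\in\Gamma .
\end{equation}
Together with F4 this shows that $F_r(W)\in\Gamma^*$. Fix $t_0$ with $F(t_0I)\ge1+\sup B(\cdot,u)$. Taking $r=t_0I$ in \eqref{conc} gives
\begin{equation}\label{basic}
0\le F^{ij}W_{ij}\le t_0\T,\qquad \T\ge1/t_0 .
\end{equation}

We first recall the standard barriers. Let $\Omega_t=\{x\in\Omega:d(x)<t\}$. There are $\sigma>0$ and $0<d_0\le\min\{1,1/(4\mu)\}$ such that $d$ is smooth and $-D^2d+\mu\,\nu\otimes\nu-\sigma I\in\Gamma$ in $\bar\Omega_{d_0}$, where $\nu=Dd$. For $0<t\le d_0$ the function $\psi_t=d-d^2/(4t)$ then satisfies
\begin{equation}\label{psi}
\frac d2\le\psi_t\le d,\qquad L\psi_t\le-\frac\sigma2\T-\frac1{4t}F^{\nu\nu},\quad\text{in }\Omega_t .
\end{equation}
As in the proof of \cite[Lemma 4.2]{JT2}, take a multiple of a regularised minimum of $\psi_{d_0}$ and $\epsilon(R-|x|^2)$, with $R>\sup_\Omega|x|^2$ and $\epsilon$ small. This gives $\rho\in C^\infty(\bar\Omega)$, vanishing on $\partial\Omega$ and positive in $\Omega$, with $-D^2\rho-I\in\bar\Gamma$. Hence
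\begin{equation}\label{rho}
L\rho\le-\T\quad\text{in }\Omega .
\end{equation}
The same $\mu,\sigma,d_0$ and $\rho$ serve for any cone containing $\Gamma$.

We extend $\nu,\beta$ and $\varphi$ smoothly to $\bar\Omega$, keeping $\nu$ and $\beta$ constant along normals in $\Omega_{d_0}$. Unless stated otherwise, $C$ denotes constants depending only on $\Omega,\beta,\mu,\sigma,d_0,\rho,t_0$, $|u|_{1;\Omega}$, and the $C^3$ norms of $A,B,\varphi$ over $|z|\le\sup|u|$. They do not depend on the ellipticity of $F$ or on the distance of $B$ from $a_0$.

Let $c=F^{ij}D_zA_{ij}+B_z$, so that $0\le c\le C\T$. Differentiating \eqref{eq} in a constant unit direction $\xi$, and using F2 and \eqref{basic}, we obtain
\begin{equation}\label{diff}
|Lu|\le C\T,\qquad |Lu_\xi-cu_\xi|\le C\T,\qquad Lu_{\xi\xi}\ge cu_{\xi\xi}-C\T .
\end{equation}
In the first two inequalities $C$ is independent of $\sup|Du|$. It follows that $L|Du|^2\ge2\E-C\T$. It also follows that, for any fixed smooth function $G(x,z,p)$ which is affine in $p$,
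\begin{equation}\label{affine}
|L\,G(\cdot,u,Du)|\le C\big(\T+|F_rD^2u|\big)\le C\big(\T+\sqrt{\T\E}\big).
\end{equation}
In particular $g=D_\beta u-\varphi(\cdot,u)$, which vanishes on $\partial\Omega$, satisfies
\begin{equation}\label{Lg}
|Lg|\le\E/N+CN\T\quad\text{for all }N\ge1 .
\end{equation}
Moreover
\begin{equation}\label{Dg}
Dg=D^2u\,\beta-Y,\qquad Y=\varphi_x+\varphi_zDu-u_kD\beta_k .
\end{equation}
Thus, for tangential vectors $\tau$,
\begin{equation}\label{mixed}
u_{\tau\beta}=\tau\cdot Y,\qquad u_{\beta\beta}=D_\nu g+\beta\cdot Y,\quad\text{on }\partial\Omega .
\end{equation}

Our main barrier rests on a matrix inequality. It will be applied with $a=F_r(W(x))$ and with $r$ essentially an average of $W$ over points near $x$, so we cannot assume that $a$ and $r$ commute.

\begin{Lemma}\label{alg}
Let $a,r\in\mathbb S^n$, with $a\ge0$ and $a\cdot QrQ^T\ge0$ for all orthogonal $Q$. Let $|\nu|=\beta\cdot\nu=1$, $|r|\le M$ and $|r\beta|\le N$, where $M,N>0$. Then
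\begin{equation}\label{algineq}
a\cdot r^2\le C\big(N^2\tr a+M\,a\cdot r+M^2a(\nu,\nu)\big),
\end{equation}
where $C$ depends only on $n$ and an upper bound for $|\beta|$.
\end{Lemma}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n$ and $a_1\le\dots\le a_n$ be the eigenvalues of $r$ and $a$. By hypothesis $\sum a_i\lambda_i\ge0$. Let $E_t$ be the span of the eigenvectors of $r$ with eigenvalue greater than $t$, let $k=k(t)$ be its dimension, and let $P_t$ be the orthogonal projection onto it. Put
\[
f(t)=a\cdot P_t,\qquad D(t)=f(t)-(a_1+\dots+a_k).
\]
The trace of $a$ on any $k$-dimensional subspace is at least $a_1+\dots+a_k$, so $D\ge0$. Since $r=-MI+\int_{-M}^MP_t\,dt$,
\begin{equation}\label{layer}
\int_{-M}^MD(t)\,dt=a\cdot r-\sum a_i\lambda_i\le a\cdot r .
\end{equation}

Suppose $t\ge2N$. Then $|P_t\beta|\le|r\beta|/t\le1/2$, so $\nu\cdot(I-P_t)\beta\ge1/2$ and
\[
\alpha:=|(I-P_t)\nu|\ge1/(2|\beta|).
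\]
Let $\xi=(I-P_t)\nu/\alpha$ and $E'=E_t\oplus\R\xi$, so that $\nu\in E'$ and $\xi\cdot\nu=\alpha$. Let $m$ be the maximum of $a(y,y)$ over unit vectors $y\in E'$. The orthogonal complement in $E'$ of a maximising vector has dimension $k$, and the trace of $a$ on it is $f(t)+a(\xi,\xi)-m$. Therefore $D(t)\ge m-a(\xi,\xi)$. Writing $\xi=\alpha\nu+\sqrt{1-\alpha^2}\,y$ with a unit vector $y\in E'$, we have by Cauchy's inequality
\[
a(\xi,\xi)\le\Big(\alpha\sqrt{a(\nu,\nu)}+\sqrt{(1-\alpha^2)m}\Big)^2\le\Big(1-\frac{\alpha^2}2\Big)\big(2a(\nu,\nu)+m\big).
\]
As $f(t)\le nm$, this gives
\[
D(t)\ge\frac{f(t)}{8n|\beta|^2}-2a(\nu,\nu).
\]
Integrating and using \eqref{layer}, we obtain
\begin{equation}\label{X}
X:=a\cdot(r-2NI)^+=\int_{2N}^\infty f(t)\,dt\le C\big(a\cdot r+Ma(\nu,\nu)\big).
\end{equation}

For $0\le\lambda\le M$ we have $\lambda^2\le8N^2+2M(\lambda-2N)^+$, so that $a\cdot(r^+)^2\le8N^2\tr a+2MX$. If $\lambda_n<0$, then $\sum a_i\lambda_i\ge0$ and $D\ge0$ give
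\[
\frac{\tr a}n|\lambda_n|\le a_n|\lambda_n|\le\sum a_i\lambda_i^+\le a\cdot r^+\le2N\tr a+X .
\]
Multiplying by $n|\lambda_n|$ and using Cauchy's inequality, we get
\[
a\cdot(r^-)^2\le\lambda_n^2\tr a\le4n^2N^2\tr a+2nMX .
\]
Now \eqref{algineq} follows from \eqref{X}.
\end{proof}

The next lemma supplies a very small function which, like $|Du|^2$, produces the term $\E$. Gaining such a term from an admissible comparison function is in the spirit of Guan's use of subsolutions \cite{G}. Here the comparison function is a mollification of $u$.

\begin{Lemma}\label{Psi}
Let $\mathcal F$ be orthogonally invariant. There is $s_*\in(0,d_0]$, depending only on $\Omega$ and $d_0$, with the following property. Suppose that $0<s\le\min\{s_*,1/M\}$, $N\ge1$ and
\begin{equation}\label{hyp}
|g|\le N(d+s)\quad\text{in }\Omega .
\end{equation}
Let $x_0\in\partial\Omega$ and $U=\{x\in\Omega_s:|x-x_0|<\sqrt s\}$. Then there is $\Psi\in C^2(\bar U)$ with
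\begin{equation}\label{LPsi}
|\Psi|\le CM^2s^2,\qquad L\Psi\ge\E-CN^2\T-CM^2F^{\nu\nu},\quad\text{in }U .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\mathcal B$ be the unit ball centred at $2\nu(x_0)$. For $x\in\bar U$ and $y\in\mathcal B$ we have $y\cdot\nu(x)\ge1-C\sqrt s$. So if $s_*$ is small, the segment from $x$ to $x+sy$ lies in $\bar\Omega$, and $d(x+sy)\le4s$. Let $\zeta\in C_0^\infty(\mathcal B)$ be a translate of a fixed non-negative kernel with integral one, and define
\[
\bar u(x)=\int\zeta(y)u(x+sy)\,dy,\qquad H(x)=\int_{\mathcal B}\big[u(x+sy)-u(x)-sy\cdot Du(x)\big]dy .
\]
Then $|Du-D\bar u|\le3Ms$ and $|H|\le CM s^2$.

Fix $x\in U$ and let $a=F_r(W(x))$. For orthogonal $Q$,
\[
F(QW(x+sy)Q^T)=B(x+sy,u(x+sy))\ge F(W(x))-Cs .
\]
By \eqref{conc} and \eqref{basic}, therefore,
\begin{equation}\label{rot}
a\cdot QW(x+sy)Q^T\ge a\cdot W(x)-C_1s\T .
\end{equation}
In particular
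\[
h(y):=a\cdot\big(W(x+sy)-W(x)\big)+C_1s\T\ge0 .
\]
Put $J=\int_{\mathcal B}h\,dy$. We have $a\cdot(D^2u(x+sy)-D^2u(x))=h(y)+O(s\T)$. Also $D_k\bar u_{ij}=-s^{-1}\int\zeta_k(y)u_{ij}(x+sy)\,dy$ and $\int\zeta_k=0$. Using $h\ge0$ and \eqref{diff}, we find at $x$ that
\begin{equation}\label{LH}
LH\ge J-Cs\T,\qquad |LD\bar u|\le CJ/s+C\T .
\end{equation}

We apply Lemma \ref{alg} to $a$ and
\[
r=\int\zeta(y)W(x+sy)\,dy-\Big(\frac{a\cdot W(x)}{\T}-C_1s\Big)I .
\]
By \eqref{rot}, $a\cdot QrQ^T\ge0$ for all $Q$, and $a\cdot r=\int\zeta h\le CJ$. By \eqref{basic}, $|r-D^2\bar u(x)|\le C$, so $|r|\le CM$. Since $Ms\le1$, \eqref{Dg} gives
\[
D^2\bar u(x)\beta(x)=\int\zeta(y)Dg(x+sy)\,dy+O(1)=-\frac1s\int D\zeta(y)\,g(x+sy)\,dy+O(1).
\]
By \eqref{hyp}, $|g(x+sy)|\le5Ns$, and hence $|r\beta(x)|\le CN$. Lemma \ref{alg} now yields
\begin{equation}\label{Ebar}
F^{ij}\bar u_{ik}\bar u_{jk}\le2a\cdot r^2+C\T\le C\big(N^2\T+MJ+M^2F^{\nu\nu}\big).
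\end{equation}
From \eqref{diff}, \eqref{LH} and \eqref{Ebar},
\begin{align*}
L|Du-D\bar u|^2&=2F^{ij}(u-\bar u)_{ik}(u-\bar u)_{jk}+2(Du-D\bar u)\cdot(LDu-LD\bar u)\\
&\ge\E-2F^{ij}\bar u_{ik}\bar u_{jk}-CMs\T-CMJ\\
&\ge\E-CN^2\T-CM^2F^{\nu\nu}-C_2MJ .
\end{align*}
By the first inequality in \eqref{LH}, the function $\Psi=|Du-D\bar u|^2+C_2MH$ satisfies \eqref{LPsi}.
\end{proof}

The last barrier serves for both first and second tangential derivatives. It also fixes the constant $K_0$ in \eqref{thr}. Given $x_0\in\partial\Omega$ and a unit vector $e$ tangent at $x_0$, we write
\begin{equation}\label{dec}
b=e\cdot\nu,\qquad \tau=e-b\beta,\qquad \tau_1=\big[D_e\beta-(\nu\cdot D_e\beta)\beta\big](x_0).
\end{equation}
The field $\tau$ is tangential on $\partial\Omega$, the vector $\tau_1$ is tangential at $x_0$, and $b(x_0)=0$.

\begin{Lemma}\label{chi}
There is a constant $K_0$, depending only on $\Omega$ and $\rho$, such that for each $x_0$ and $e$ there is $\chi\in C^\infty(\bar\Omega)$, with $C^2$ norm bounded in terms of $\Omega,\rho$ and $\delta$, satisfying
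\[
\chi(x_0)=1,\qquad \chi\ge|\tau|^2\text{ on }\partial\Omega,\qquad \chi\ge\tfrac12\text{ and }L\chi\le0\text{ in }\Omega,
\]
and
\begin{equation}\label{gain}
-2e\cdot\tau_1-D_\beta\chi(x_0)\ge2\kappa_1(x_0)-K_0\delta(1+\delta).
\end{equation}
\end{Lemma}

\begin{proof}
Let $S=-D\nu(x_0)$. On $\partial\Omega$ we have
\[
|\tau|^2=1-b^2-2b\,e\cdot\beta'+b^2|\beta'|^2,\qquad b=-Se\cdot(x-x_0)+O(|x-x_0|^2).
\]
Put $\ell(x)=2(e\cdot\beta'(x_0))\,Se\cdot(x-x_0)$. For a constant $K=K(\Omega)$,
\[
|\tau|^2\le1+\ell+K\delta(1+\delta)|x-x_0|^2\ \text{ on }\partial\Omega,\qquad |\ell|\le\tfrac12+K\delta^2|x-x_0|^2 .
\]
By \eqref{rho}, the function
\[
\chi=1+\ell+K\delta(1+\delta)\big(|x-x_0|^2+2\rho\big)
\]
has all the stated properties except possibly \eqref{gain}. At $x_0$ we have $\nu\cdot D_e\beta=Se\cdot\beta'$, since $\beta\cdot\nu=1$. Hence
\begin{align*}
e\cdot\tau_1&=-Se\cdot e+e\cdot D_e\beta'-(Se\cdot\beta')(e\cdot\beta'),\\
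D_\beta\chi&=2(Se\cdot\beta')(e\cdot\beta')+2K\delta(1+\delta)D_\nu\rho .
\end{align*}
The products cancel in \eqref{gain}, which holds with $K_0=2+2K\sup|D\rho|$.
\end{proof}

\section{Second derivative estimates}\label{S3}

\subsection{Global second derivative estimates}

We first reduce the global estimate to a bound for $M_\beta$. The argument adapts the tangential estimates of \cite{LTU,U,JT2} and does not use orthogonal invariance.

\begin{Lemma}\label{red}
Suppose that
\begin{equation}\label{omega}
\varphi_z(\cdot,u)+2\kappa_1-K_0\delta(1+\delta)\ge\omega>0\quad\text{on }\partial\Omega .
\end{equation}
Then $M\le C(1+M_\beta)$, where $C$ depends also on $\omega$.
\end{Lemma}

\begin{proof}
By \eqref{diff} and \eqref{rho}, for $C$ large the function $u_{\xi\xi}-C\rho$ has no positive interior maximum. Since $\tr W>0$, upper bounds for all $u_{\xi\xi}$ also give lower bounds. By \eqref{mixed} it is therefore enough to show that $m\le C(1+M_\beta)$, where $m$ is the maximum of $u_{\xi\xi}+|Du|^2$ over $\partial\Omega$ and unit tangent vectors $\xi$. We may assume that $m$ is large.

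Let the maximum be attained at $x_0$ with $\xi=e$, and use \eqref{dec} and Lemma \ref{chi}. On $\partial\Omega$,
\[
u_{ee}=u_{\tau\tau}+2b\,u_{\tau\beta}+b^2u_{\beta\beta}\le\chi(m-|Du|^2)+2b\,\tau\cdot Y+b^2M_\beta .
\]
So the function
\[
V=u_{ee}-\chi(m-|Du|^2)-2b\,\tau\cdot Y-b^2M_\beta-C_1(1+M_\beta)\rho
\]
is non-positive on $\partial\Omega$ and vanishes at $x_0$. We have $L\chi\le0$ and $L(\chi|Du|^2)\ge\E-C\sqrt{\T\E}-C\T$. With \eqref{diff} and \eqref{affine} this gives
\[
LV\ge cu_{ee}+(C_1-C)(1+M_\beta)\T .
\]
Where $V>0$ we have $u_{ee}\ge m/2-C>0$. For $C_1$ large it follows that $V\le0$ in $\Omega$, whence $D_\beta V(x_0)\le0$. Since $b(x_0)=0$ and $|D^2u\,\beta|\le C(1+M_\beta)$ on $\partial\Omega$, we conclude that
\begin{equation}\label{up}
u_{ee\beta}\le mD_\beta\chi+C(1+M_\beta)\quad\text{at }x_0 .
\end{equation}

Since $g=0$ on $\partial\Omega$, we have $|g_{ee}|\le C|D_\nu g|\le C(1+M_\beta)$ at $x_0$, while
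\[
g_{ee}=u_{ee\beta}+2D^2u(e,D_e\beta)-\varphi_zu_{ee}+O(1).
\]
The vector $e$ is an eigenvector of the restriction of $D^2u(x_0)$ to the tangent space. So \eqref{mixed} gives $D^2u(e,D_e\beta)=(e\cdot\tau_1)u_{ee}+O(1)$. Also $u_{ee}(x_0)=m+O(1)$. Substituting in \eqref{up},
\[
(\varphi_z-2e\cdot\tau_1-D_\beta\chi)\,m\le C(1+M_\beta),
\]
and the coefficient of $m$ is at least $\omega$ by \eqref{gain}.
\end{proof}

\subsection{Boundary estimates for second derivatives}

It remains to estimate $M_\beta$. Condition \eqref{omega} is not needed for this. We begin with case (R), which may be viewed as a qualitative form of the inequalities for $\sigma_k$ used in \cite{MQ} and \cite[(2.6)]{Lyu}.

\begin{Lemma}\label{caseR}
If $\Gamma$ satisfies {\rm(R)}, then $M_\beta\le C\epsilon M+C_\epsilon$ for all $\epsilon>0$, where $C_\epsilon$ depends also on $\epsilon$ and $\Gamma$.
\end{Lemma}

\begin{proof}
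For $a\in\Gamma^*$ and $r\in\bar\Gamma$ we have
\[
|ar|\le\epsilon|r|\tr a+C_\epsilon\big(a\cdot r+|r|\lambda_{\min}(a)\big).
\]
Indeed, otherwise a limit of pairs with $\tr a=|r|=1$ would violate (R). Taking $a=F_r(W)$ and $r=W$, and using \eqref{basic} and \eqref{affine}, we get
\[
|Lg|\le(C\epsilon M+C_\epsilon)\T+C_\epsilon MF^{\nu\nu}\quad\text{in }\Omega_{d_0}.
\]
Choose $t\le d_0$ with $\epsilon/(4t)\ge C_\epsilon$. By \eqref{psi}, for large $C'$ and $C'_\epsilon$ the functions $V=\pm g-(C'\epsilon M+C_\epsilon')\psi_t$ satisfy $LV>0$ in $\Omega_t$ and $V\le0$ on $\partial\Omega_t$. Hence $|D_\nu g|\le C'\epsilon M+C'_\epsilon$ on $\partial\Omega$, and we conclude by \eqref{mixed}.
\end{proof}

For a general cone we introduce the ellipticity ratio
\[
\Lambda=\sup_\Omega\frac{\T}{\lambda_{\min}(F_r(W))}.
\]

\begin{Lemma}\label{caseE}
If $\mathcal F$ is orthogonally invariant, then
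\begin{equation}\label{logest}
M_\beta\le CM^{2/3}(1+\log\Lambda)^{q_0},
\end{equation}
where $q_0$ depends on the same quantities as $C$.
\end{Lemma}

\begin{proof}
We may assume that $\log M\ge1$ and $M^{-4/3}\le s_*$, since otherwise $M\le C$.

\emph{Step 1.} Let $N=M^{2/3}$. By \eqref{Lg} and \eqref{rho}, we have $L(\pm g+|Du|^2/N-CN\rho)>0$ in $\Omega$ for $C$ large. The maximum principle gives $|g|\le CN\rho+C/N$. Thus \eqref{hyp} holds for the pair
\[
N_0=CM^{2/3}\ge M^{2/3},\qquad s_0=M^{-4/3}.
\]

\emph{Step 2.} Suppose that \eqref{hyp} holds with $N\ge M^{2/3}$ and $s\le M^{-4/3}$. We claim that
\begin{equation}\label{step}
|g|\le C_*N(d+s^{3/2})\quad\text{in }\Omega,
\end{equation}
with $C_*\ge2$ independent of $M$, $N$ and $s$. This is clear where $d\ge s$. Given $x_1\in\Omega_s$, let $x_0$ be its nearest boundary point, and take $U$ and $\Psi$ from Lemma \ref{Psi}. In $U$ consider
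\[
V=\pm g+\Psi/N-2N|x-x_0|^2-C_1N\psi_s .
\]
By \eqref{Lg}, \eqref{LPsi} and \eqref{psi},
\[
LV\ge-CN\T-\frac{CM^2}NF^{\nu\nu}+C_1N\Big(\frac\sigma2\T+\frac1{4s}F^{\nu\nu}\Big).
\]
Since $M^2s\le N^2$, we can fix $C_1\ge4$ so that $LV>0$. At each point of $\partial U$ either $g=0$, or $d=s$, or $|x-x_0|^2=s$, and $|g|\le2Ns$ throughout $U$. Hence $V\le CM^2s^2/N$ on $\partial U$, and so also in $U$. At $x_1$ this gives
\[
|g(x_1)|\le(C_1+2)Nd(x_1)+CM^2s^2/N .
\]
As $M^2s^2/N^2\le M^{2/3}s^2\le s^{3/2}$, the claim follows.

\emph{Step 3.} By induction, \eqref{hyp} holds with
\[
N_j=C_*^{\,j}N_0,\qquad s_j=s_0^{(3/2)^j},\qquad j=0,1,\dots
\]
Let $j$ be the least integer with $(3/2)^j\ge1+\log\Lambda$. Since $\log M\ge1$, we have $s_j\le1/(M\Lambda)$. By \eqref{affine},
\[
|Lg|\le CM\T\le CM\Lambda F^{\nu\nu}\le CF^{\nu\nu}/s_j\quad\text{in }\Omega_{s_j},
\]
and $|g|\le2N_jd$ on $\partial\Omega_{s_j}$. By \eqref{psi} and the maximum principle, $|g|\le CN_j\psi_{s_j}$ in $\Omega_{s_j}$. Therefore $M_\beta\le CN_j$, which is \eqref{logest} with $q_0=\log C_*/\log(3/2)$.
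\end{proof}

Combining the three lemmas, we obtain the full second derivative estimate.

\begin{Theorem}\label{C2}
Let $F$ satisfy F1-F4, let $\Omega$ be uniformly $\Gamma$-convex, and let $u\in C^\infty(\bar\Omega)$ be an admissible solution of \eqref{eq}-\eqref{bc} satisfying \eqref{omega}. The constants below depend on $\omega$ and on the quantities listed in Section \ref{S2}.
\begin{itemize}
\item[(i)] If {\rm(R)} holds, then $\sup_\Omega|D^2u|\le C$, with $C$ depending also on $\Gamma$.
\item[(ii)] If $\mathcal F$ is orthogonally invariant, then there are $C$ and $q$ such that
\begin{equation}\label{mainest}
\sup_\Omega|D^2u|\le C(1+\log\Lambda)^q .
\end{equation}
\item[(iii)] If {\rm(E)} holds, then $\sup_\Omega|D^2u|\le C$, with $C$ depending also on $F$ and $\inf B(\cdot,u)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Part (i) follows from Lemmas \ref{red} and \ref{caseR} with $\epsilon$ small. Part (ii) follows from Lemmas \ref{red} and \ref{caseE}, with $q=3q_0$. For (iii) we insert (E), with $\theta=1/(2q)$, in \eqref{mainest} to get $M\le CM^{1/2}$.
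\end{proof}

\begin{remark}
Every cone $\Gamma_k$ satisfies (R). Let $a\ne0$ and $r$ be as in (R). The function $a\cdot QrQ^T$ is minimal at $Q=I$, so $a$ and $r$ commute. Let $\xi$ be a common unit eigenvector with $a\xi=0$, and let $\lambda'$ denote the other $n-1$ eigenvalues of $r$. For all $t\ge0$ the matrix $r+t\xi\otimes\xi\in\bar\Gamma_k$ is orthogonal to $a$, so it lies on $\partial\Gamma_k$. Hence $\sigma_{k-1}(\lambda')=\sigma_k(\lambda')=0$, which is impossible if $k=1$. If two consecutive coefficients of a real-rooted polynomial vanish, then so do all those of lower degree, by Rolle's theorem. Thus $r$ has rank at most $k-1$, so $\sigma_j(r)\ge0$ for all $j\le n$ and $r\ge0$. Then $a\cdot r=0$ implies $ar=0$.
\end{remark}

\begin{remark}
If $F$ is semialgebraic, then $\tr F_r/\lambda_{\min}(F_r)$ is a continuous semialgebraic function on $\{b_1\le F\le b_2\}$, and this set is closed by F3. Such a function has polynomial growth \cite[Proposition 2.6.2]{BCR}. So (E) holds for all orthogonally invariant semialgebraic $F$. This includes roots of symmetric polynomials in the eigenvalues and of their quotients, whenever they satisfy F1-F4. For \eqref{pMA}, which satisfies F1-F4 on the cone where all the factors are positive \cite{CNS}, direct differentiation bounds the ratio by $C(|r|/F)^{\binom np}$. This cone fails (R). To see this, let $a$ be the projection onto the first $p$ coordinates and $r=\operatorname{diag}(1,-1,0,\dots,0,1,\dots,1)$, with $p-2$ zeros.
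\end{remark}

\section{Existence theorems}\label{S4}

We now assume, in addition to \eqref{thr}, that
\begin{equation}\label{mono}
\varphi_z\ge\gamma_0>0\quad\text{on }\partial\Omega\times\R .
\end{equation}

\begin{Lemma}\label{C1}
Let $F$ satisfy F1-F4, let $\Omega$ be uniformly $\Gamma$-convex, and assume \eqref{thr} and \eqref{mono}. Then every admissible solution $u\in C^\infty(\bar\Omega)$ of \eqref{eq}-\eqref{bc} satisfies $|u|_{1;\Omega}\le C$. Here $C$ depends only on $\Omega,\rho,\beta,A,B,\varphi$ and on a lower bound for the function $t\mapsto F(tI)$ which tends to infinity.
\end{Lemma}

\begin{proof}
Let $t$ be large. At an interior maximum of $u+t|x|^2$ with $u\ge0$ we would have $\tr W\le-2nt-\tr A(\cdot,0)<0$. At an interior minimum of $u-t|x|^2$ with $u\le0$ we would have $F(W)\ge F(2tI-A(\cdot,0))>B(\cdot,0)\ge B(\cdot,u)$. Both are impossible. At a boundary maximum of the first function $\varphi(\cdot,u)\le C$, and at a boundary minimum of the second $\varphi(\cdot,u)\ge-C$. By \eqref{mono}, $|u|\le C$.

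In the rest of the proof the constants are independent of $\sup|Du|$. By \eqref{diff}, the function $u_\xi-C\rho$ has no positive interior maximum for $C$ large. By \eqref{bc} it is then enough to bound the maximum $m$ of $u_\xi+Ku^2$ over $\partial\Omega$ and unit tangent vectors $\xi$, where $K$ is fixed below. Let the maximum be attained at $x_0$ with $\xi=e$. With the notation of Lemma \ref{chi}, put $\chi_1=(1+\chi)/2$, so that $\chi_1\ge3/4$ in $\Omega$ and $\chi_1\ge|\tau|$ on $\partial\Omega$. Since $u_e=u_\tau+b\varphi$ on $\partial\Omega$, the function
\[
V=u_e-b\varphi(\cdot,u)-\chi_1(m-Ku^2)-C_1\rho
\]
is non-positive on $\partial\Omega$ and vanishes at $x_0$. By \eqref{diff} and Cauchy's inequality,
\[
|L(b\varphi(\cdot,u))|\le C_2(F^{ij}u_iu_j+\T),\qquad L(\chi_1u^2)\ge F^{ij}u_iu_j-C\T .
\]
Taking $K=C_2$ gives $LV\ge cu_e+(C_1-C)\T$. We fix $C_1>C$. If $m$ is large, then $u_e>0$ wherever $V>0$, so $V\le0$ in $\Omega$. Hence $u_{e\beta}\le\frac m2D_\beta\chi+C$ at $x_0$.

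The tangential gradient of $u$ at $x_0$ is $u_ee$. So \eqref{mixed} gives $u_{e\beta}=(\varphi_z-e\cdot\tau_1)u_e+O(1)$, and therefore
\begin{equation}\label{grad}
\big(\varphi_z-e\cdot\tau_1-\tfrac12D_\beta\chi\big)m\le C .
\end{equation}
By \eqref{gain} and \eqref{thr}, the coefficient of $m$ is at least $\varphi_z/2\ge\gamma_0/2$.
\end{proof}

For comparison arguments we fix $\eta=|x|^2-R$, with $R$ so large that $\eta<0$ in $\bar\Omega$ and $D_\beta\eta-\gamma_0\eta\ge1$ on $\partial\Omega$. Let $v_1,v_2\in C^1(\bar\Omega)$ satisfy \eqref{bc}, and let $\theta>0$. At any boundary point where $v_1-v_2+\theta\eta$ is positive, its derivative along $\beta$ is at least $\theta$. Consequently
\begin{equation}\label{comp}
\text{a positive maximum of $v_1-v_2+\theta\eta$ is interior, and $v_1>v_2$ there.}
\end{equation}

\begin{Theorem}\label{main}
Let $F$ satisfy F1-F4 and let $\Omega$ be uniformly $\Gamma$-convex. Let $A$ and $B>a_0$ be non-decreasing in $z$, and let $\beta$ and $\varphi$ satisfy \eqref{thr} and \eqref{mono}. Assume either {\rm(R)} or {\rm(E)}. Then \eqref{eq}-\eqref{bc} has a unique admissible solution $u\in C^\infty(\bar\Omega)$.
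\end{Theorem}

\begin{proof}
If $v_1,v_2$ are solutions, then at a maximum as in \eqref{comp} we would have $\mathcal F[v_2]>\mathcal F[v_1]\ge B(\cdot,v_2)$. Letting $\theta\to0$ gives uniqueness.

For large $t$ the function $u_0=t\eta$ is admissible, because $A(\cdot,u_0)\le A(\cdot,0)$. For $0\le s\le1$, replace $B$ and $\varphi$ by
\[
sB+(1-s)\mathcal F[u_0],\qquad \varphi+(1-s)\big(D_\beta u_0-\varphi(\cdot,u_0)\big).
\]
The hypotheses are preserved, and $u_0$ is a solution for $s=0$. Lemma \ref{C1} and Theorem \ref{C2} bound $|u|_{2;\Omega}$ uniformly in $s$. By F3, $W$ then stays in a compact subset of $\Gamma$.

For concave, uniformly elliptic equations with smooth data and a smooth oblique boundary condition, a $C^2(\bar\Omega)$ bound implies a $C^{2,\alpha}(\bar\Omega)$ bound for some $\alpha>0$ \cite{LT,T84}. Higher derivatives are bounded by the Schauder theory. The linearized problem is given by $L-c$ and $D_\beta-\varphi_z$, and it is uniquely solvable since $c\ge0$ and $\varphi_z>0$ \cite[Theorem 6.31]{GT}. The method of continuity now gives a solution for $s=1$.
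\end{proof}

In uniformly convex domains, which are uniformly $\Gamma$-convex for every $\Gamma$, we can also drop the dependence of $\varphi$ on $z$. We use the limiting procedure of \cite{LTU,QX}.

\begin{Corollary}\label{Neu}
Let $F$ satisfy F1-F4 and either {\rm(R)} or {\rm(E)}. Let $A=A(x)$ and $B=B(x)>a_0$. Suppose that $2\kappa_1>K_0\delta(1+\delta)$ on $\partial\Omega$, which for $\beta=\nu$ means that $\Omega$ is uniformly convex. Then for each $\varphi_0\in C^\infty(\partial\Omega)$ there is a unique constant $\lambda$ for which \eqref{eq} has an admissible solution $u\in C^\infty(\bar\Omega)$ with $D_\beta u=\varphi_0+\lambda$ on $\partial\Omega$. The solution is unique up to an additive constant.
\end{Corollary}

\begin{proof}
For $0<\gamma\le1$, let $u^\gamma$ be the solution with $\varphi=\gamma z+\varphi_0$. The first part of the proof of Lemma \ref{C1} gives $|\gamma u^\gamma|\le C$. We repeat the second part with $K=0$. Now $|\varphi(\cdot,u^\gamma)|\le C$, $c=0$, and
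\[
|L(b\varphi(\cdot,u^\gamma))|\le C(1+\gamma\sup|Du^\gamma|)\T .
\]
The coefficient in \eqref{grad} is at least $\kappa_1-K_0\delta(1+\delta)/2$. Hence $\sup|Du^\gamma|\le C(1+\gamma\sup|Du^\gamma|)$, and the gradient is bounded for small $\gamma$.

Fix $x_*\in\Omega$. The function $u^\gamma-u^\gamma(x_*)$ solves the same problem with $\varphi_0$ replaced by $\varphi_0+\gamma u^\gamma(x_*)$. Theorem \ref{C2} and the higher estimates apply to it uniformly in $\gamma$, and we let $\gamma\to0$ along a subsequence. Uniqueness follows from the strong maximum principle and the Hopf lemma.
\end{proof}

Finally we drop (R) and (E), and allow the degenerate case $B\ge a_0$. Set $F=a_0$ on $\partial\Gamma$. By a viscosity solution we mean a function $u\in C^1(\bar\Omega)$ which satisfies \eqref{bc} pointwise and has the following properties, where $v\in C^2$, $x\in\Omega$ and $r=D^2v(x)-A(x,u(x))$.
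\begin{itemize}
\item If $u-v$ has a local maximum at $x$, then $r\in\bar\Gamma$ and $F(r)\ge B(x,u(x))$.
\item If $u-v$ has a local minimum at $x$, then $r\notin\Gamma$ or $F(r)\le B(x,u(x))$.
\end{itemize}

\begin{Theorem}\label{deg}
Let $F$ satisfy F1-F4 and let $\Omega$ be uniformly $\Gamma$-convex. Let $A$ and $B\ge a_0$ be non-decreasing in $z$, and assume \eqref{thr} and \eqref{mono}.
\begin{itemize}
\item[(i)] If {\rm(R)} holds, then \eqref{eq}-\eqref{bc} has a unique viscosity solution $u$, and $u\in C^{1,1}(\bar\Omega)$.
\item[(ii)] If $\mathcal F$ is orthogonally invariant, then \eqref{eq}-\eqref{bc} has a unique viscosity solution $u$, and there are constants $C$ and $q$ such that
\begin{equation}\label{mod}
|Du(x)-Du(y)|\le C|x-y|\Big(\log\frac1{|x-y|}\Big)^q
\end{equation}
for $x,y\in\bar\Omega$ with $0<|x-y|\le1/2$. In particular $u\in C^{1,\alpha}(\bar\Omega)$ for all $\alpha<1$.
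\end{itemize}
\end{Theorem}

\begin{proof}
For $0\le\epsilon\le1/2$, let $T_\epsilon r=r$ in case (i) and $T_\epsilon r=r+\epsilon(\tr r)I$ in case (ii). The function $F\circ T_\epsilon$ satisfies F1-F4 on the cone $T_\epsilon^{-1}\Gamma$, which contains $\Gamma$ and lies in $\{\tr r>0\}$. In case (ii) its ellipticity ratio is at most $n+1/\epsilon$, so (E) holds for $\epsilon>0$. Theorem \ref{main} gives smooth solutions $u_\epsilon$ of
\[
F\big(T_\epsilon[D^2u_\epsilon-A(\cdot,u_\epsilon)]\big)=B(\cdot,u_\epsilon)+\epsilon
\]
satisfying \eqref{bc}. Since $F(T_\epsilon(tI))\ge F(tI)$, and the same barriers serve for all $\epsilon$, the constants in Lemma \ref{C1} and Theorem \ref{C2}(i),(ii) are uniform. Hence $M_\epsilon:=1+\sup|D^2u_\epsilon|\le C(\log(1/\epsilon))^q$, with $q=0$ in case (i).

Let $v$ be either $u_{\epsilon'}$ with $0<\epsilon'\le\epsilon$, or a viscosity solution, in which case we put $\epsilon'=0$. We claim that
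\begin{equation}\label{rate}
|v-u_\epsilon|\le C\epsilon M_\epsilon .
\end{equation}
Let $r=D^2u_\epsilon-A(\cdot,u_\epsilon)$, and take $\theta=C\epsilon M_\epsilon$ with $C$ so large that $\theta\ge\epsilon\tr r$ and $\theta\ge t_0\epsilon$. We use \eqref{comp}.

At a positive maximum of $u_\epsilon-v+\theta\eta$, the test matrix $r'=D^2u_\epsilon+2\theta I-A(\cdot,v)$ satisfies $T_{\epsilon'}r'\ge r+2\theta I\ge T_\epsilon r+\theta I$. Then $F(T_{\epsilon'}r')>B(\cdot,v)+\epsilon'$, which is impossible.

At a positive maximum of $v-u_\epsilon+\theta\eta$, the test matrix $r'=D^2u_\epsilon-2\theta I-A(\cdot,v)$ satisfies $T_{\epsilon'}r'\in\bar\Gamma$ and $T_{\epsilon'}r'\le T_\epsilon r-2\theta I$. By \eqref{conc} and \eqref{basic}, applied to $F$ at $T_\epsilon r$,
\[
B(\cdot,v)\le F(T_{\epsilon'}r')\le B(\cdot,u_\epsilon)+\epsilon-2\theta/t_0<B(\cdot,v),
\]
which is again impossible. This proves \eqref{rate}, and with it uniqueness.

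Let $v_j=u_{2^{-j}}$. Then $|v_{j+1}-v_j|\le C2^{-j}j^q$ and $|D^2v_j|\le Cj^q$. By interpolation, $|Dv_{j+1}-Dv_j|\le C2^{-j/2}j^q$. So $v_j$ converges in $C^1(\bar\Omega)$ to a function $u$, which is a viscosity solution by stability under uniform convergence. Moreover
\[
|Du(x)-Du(y)|\le Cj^q\big(|x-y|+2^{-j/2}\big)\quad\text{for all }j\ge1 .
\]
Choosing $2^{-j/2}$ comparable to $|x-y|$ gives \eqref{mod}, with $q=0$ in case (i).
\end{proof}

\begin{remark}
One would like to take $q=0$ in \eqref{mainest} and \eqref{mod} for every orthogonally invariant operator, which would remove the growth condition from (E). We do not know whether this is possible. We also do not claim that the right side of \eqref{thr} is optimal when $\beta\ne\nu$. For large $\varphi_z$, \cite[Theorem 4.2]{JT2} remains more general in its hypotheses on $F$, since it needs neither (R) nor (E).
\end{remark}

\section{Sharpness of the monotonicity condition}\label{S5}

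Lyu \cite{Lyu} showed that classical solvability of $k$-Hessian equations can fail in non-convex, uniformly $\Gamma_k$-convex domains. The following examples, the second of which is of Pogorelov type, locate the threshold exactly.

\begin{Theorem}\label{sharp}
Let $n\ge3$, $\beta=\nu$ and $A=0$. There is a smooth bounded domain, uniformly $\Gamma_k$-convex for all $k\le n-1$, with the following properties. In each of them $\varphi=\gamma(x)z+\varphi_0(x)$ is smooth and $\gamma>0$.
\begin{itemize}
\item[(i)] For $F=\sigma_k^{1/k}$, $2\le k\le n-1$, and $B=0$, there is $\varphi$ with $\gamma+2\kappa_1\ge0$ for which the unique viscosity solution is not in $C^{1,1}(\bar\Omega)$.
\item[(ii)] For each $\lambda\in[0,2)$ there are an orthogonally invariant $F$ on $\Gamma_2$ satisfying F1-F4, a smooth $B=B(x)>0=a_0$, and $\varphi$ with $\gamma+\lambda\kappa_1>0$, for which there is no admissible solution in $C^2(\bar\Omega)$.
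\end{itemize}
\end{Theorem}

\begin{proof}
Write $x=(y,x')\in\R\times\R^{n-1}$, and let
\[
\Omega=\{|x'|^2<\epsilon^2(1+y^2-y^4)\},\qquad R(y)=\epsilon(1+y^2-y^4)^{1/2}.
\]
The first component of the inner normal is $\nu_1=R'/\sqrt{1+R'^2}$. One principal curvature is $-\nu_1'(y)$, and it is at least $-\epsilon$ because $R''\le\epsilon$. The others equal $(R^2+R^2R'^2)^{-1/2}\ge1/(C\epsilon)$. So $\Omega$ is uniformly $\Gamma_{n-1}$-convex for small $\epsilon$, which we now fix. Near the neck $\{y=0\}$ we have $\kappa_1=-\nu_1'$, and $\nu_1$ is an odd smooth function with
\[
\nu_1=\epsilon y-c_0y^3+O(y^5),\qquad c_0=(5\epsilon+\epsilon^3)/2 .
\]

In each case we give a function $u\in C^1(\bar\Omega)$, smooth for $y\ne0$, and define $\gamma$ near the neck so that $D_\nu u-\gamma u$ is smooth there. We extend $\gamma$ to $\partial\Omega$ by interpolating with the constant $3\epsilon$, and put $\varphi_0=D_\nu u-\gamma u$.

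(i) Let $u=f(y)$, where $f$ is convex on $\R$, smooth away from $0$, and equal to $y^2\log(1/|y|)$ near $0$. With $\gamma=2\nu_1/y$ we have, near the neck,
\[
D_\nu u-\gamma u=-y\nu_1,\qquad \gamma+2\kappa_1=4c_0y^2+O(y^4)\ge0 .
\]
The mollifications $f_j(y)$ converge to $u$ in $C^1(\bar\Omega)$, and their Hessians lie in $\partial\Gamma_k$. Hence $u$ is a viscosity solution.

For fixed $\theta>0$ and large $j$, the functions $f_j$ satisfy \eqref{bc} up to an error less than $\theta$, so \eqref{comp} still applies to them. Since $D^2f_j+2\theta I\in\Gamma_k$ and $D^2f_j-2\theta I\notin\bar\Gamma_k$, any viscosity solution $v$ satisfies $|v-f_j|\le\theta|\eta|$. Thus $v=u$, and $u\notin C^{1,1}(\bar\Omega)$.

(ii) Choose $\alpha$ with $\max\{1,\lambda\}<\alpha<2$, and let
\[
F=\sigma_2^{1-\alpha/2}\sigma_1^{\alpha-1}\quad\text{on }\Gamma_2 .
\]
This is a weighted geometric mean of $\sigma_2^{1/2}$ and $\sigma_1$, so it satisfies F1-F4. Let $u=|y|^\alpha h$, where $h=1+t|x'|^2$ and $t>0$ is small. For $y\ne0$,
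\begin{align*}
\sigma_1(D^2u)&=|y|^{\alpha-2}\big[\alpha(\alpha-1)h+2(n-1)ty^2\big],\\
\sigma_2(D^2u)&=2t|y|^{2\alpha-2}\big[(n-1)\alpha(\alpha-1)h-2\alpha^2t|x'|^2+(n-1)(n-2)ty^2\big].
\end{align*}
Both brackets are positive in $\bar\Omega$, and the powers of $|y|$ cancel in $F(D^2u)$. So $B=F(D^2u)$ extends to a smooth positive function on $\bar\Omega$. With $\gamma=\alpha\nu_1/y+D_\nu h/h$ we have $D_\nu u=\gamma u$ near the neck. On the neck, $\gamma=\alpha\epsilon+O(t)>0$ and $\gamma+\lambda\kappa_1=(\alpha-\lambda)\epsilon+O(t)>0$.

Suppose that $v\in C^2(\bar\Omega)$ is an admissible solution. By \eqref{comp}, a positive maximum of $\pm(u-v)+\theta\eta$ is interior, and by F1 it lies on $\{y=0\}$. The function $u-v+\theta\eta$ has no maximum there, because $\alpha<2$. At a maximum of $v-u+\theta\eta$ there we would have $D^2_{x'}v<0$, whereas every matrix in $\Gamma_2$ has positive trace on each hyperplane. Hence $v=u$, which is not in $C^2(\bar\Omega)$. This contradiction completes the proof.
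\end{proof}

\end{document}
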